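\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Monotonicity of non-pluripolar masses beyond the K\"ahler case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the non-pluripolar Monge-Amp\`ere mass is monotone with respect to singularities on every compact complex manifold of dimension at most four, and on every compact complex manifold, of any dimension, that admits a K\"ahler morphism to such a manifold. On an arbitrary compact complex $n$-fold, monotonicity holds as soon as the powers up to $n-3$ of one of the two currents have finite mass. The bounded mass property is not assumed. We deduce monotonicity of mixed masses, a comparison principle and a domination principle.
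\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a connected compact complex manifold of dimension $n\geq 2$, $\omega$ is a Hermitian form, and $\theta$ is a smooth closed real $(1,1)$-form. A quasi-psh function $\phi$ is $\theta$-psh when the current $T=\theta+dd^c\phi$ is positive. Applying the Bedford-Taylor product on $\{\phi>-k\}$ and letting $k\to\infty$ defines positive Borel measures $\langle T^j\rangle\wedge\omega^{n-j}$. For $j=n$ this is the non-pluripolar Monge-Amp\`ere measure $MA_\theta(\phi)$. Since $X$ need not be K\"ahler, the total masses a priori lie in $[0,\infty]$.

\begin{definition}
We call $\phi$ \emph{less singular} than $\psi$ if $\psi\leq\phi+C$ for a constant $C$. A holomorphic map $\pi:X\to B$ to a compact complex manifold is a \emph{K\"ahler morphism} if $\kappa+\pi^*\omega_B>0$ for some smooth closed real $(1,1)$-form $\kappa$ on $X$ and some Hermitian form $\omega_B$ on $B$.
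\end{definition}

The identity of $X$ is always a K\"ahler morphism, and the map to a point is one exactly when $X$ is K\"ahler. Projective morphisms are further examples.

For K\"ahler $X$, Witt Nystr\"om \cite{WN} proved that a less singular function has at least as much Monge-Amp\`ere mass, confirming a conjecture of Boucksom-Eyssidieux-Guedj-Zeriahi \cite{BEGZ}. Boucksom-Guedj-Lu \cite{BGL} extended this to manifolds with the \emph{bounded mass property}, meaning that $\int_X(\omega+dd^cu)^n$ is bounded over all smooth $\omega$-psh functions $u$. That property always holds on surfaces, but Xia-Zhang \cite{XZ} showed that it fails on a Hopf threefold, and hence on its product with any compact K\"ahler manifold. Our main result does not need it.

\begin{theorem}\label{main}
Let $\phi$ and $\psi$ be $\theta$-psh, with $\phi$ less singular than $\psi$. Assume one of the following.
\begin{itemize}
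\item[(a)] $n\leq 4$, or more generally $X$ admits a K\"ahler morphism to a compact complex manifold of dimension at most $4$.
\item[(b)] At least one of the currents $T=\theta+dd^c\phi$ and $T=\theta+dd^c\psi$ satisfies
$$\int_X\langle T^j\rangle\wedge\omega^{n-j}<\infty\qquad\text{for }2\leq j\leq n-3.$$
\end{itemize}
Then $MA_\theta(\psi)$ has finite mass, and
\begin{equation}\label{mono}
\int_XMA_\theta(\psi)\leq\int_XMA_\theta(\phi).
\end{equation}
\end{theorem}

\begin{remark}
The theorem of \cite{WN} is case (a) with target a point. Since the masses are unchanged under modifications, it is enough that some smooth modification of $X$ satisfies (a). Condition (b) holds, for instance, when one of the two functions is locally bounded outside an analytic set of dimension at most three \cite[Ch.~III, Thm.~4.5]{DemBook}.

We do not prove (\ref{mono}) for all currents on all compact complex manifolds. The first case left open is $n=5$, with $\langle T^2\rangle$ of infinite mass for both currents.
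\end{remark}

Mixed masses are monotone as well.

\begin{corollary}\label{mixed}
Assume (a). For $1\leq i\leq n$ let $\theta_i$ be a smooth closed real $(1,1)$-form, and let $\phi_i,\psi_i$ be $\theta_i$-psh with $\phi_i$ less singular than $\psi_i$. Then
$$\int_X\Big\langle\bigwedge_{i}(\theta_i+dd^c\psi_i)\Big\rangle\leq\int_X\Big\langle\bigwedge_{i}(\theta_i+dd^c\phi_i)\Big\rangle<\infty.$$
\end{corollary}

The comparison principle of \cite{WN} also extends, with no error term.

\begin{corollary}\label{comp}
Let $\phi,\psi$ be $\theta$-psh with $\phi$ less singular than $\psi$. Assume (a), or that $\theta+dd^c\phi$ satisfies the condition in (b). Then
$$\int_{\{\phi<\psi\}}MA_\theta(\psi)\leq\int_{\{\phi<\psi\}}MA_\theta(\phi).$$
\end{corollary}

The idea of the proof is to make $\phi$ slightly less singular, so that the comparison with $\psi$ takes place where the potentials are larger than about $-M$. This requires replacing $\theta$ by the non-closed form $\theta+t\omega$, with $t$ of order $1/M$, and it creates two errors.

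The first is the defect in Stokes' theorem, of the form $t\,dd^c\omega\wedge T^{n-2}$. We show that it tends to zero (Proposition \ref{key}). The second is the added volume $t\,\omega\wedge T^{n-1}$, for which direct estimates are too weak already when $n=4$. To handle it we perturb $\phi$ to $(1-\delta)\phi+\delta u$, where $u$ is an envelope. On the relevant region the mass of $u$ is bounded by a fixed constant. Comparison with $u$ then bounds all the mixed terms there, so the second error is $O(\delta)$.

\subsection{Related work}

On K\"ahler manifolds, monotonicity of mixed masses is due to Darvas-Di Nezza-Lu \cite{DDL}, whose polarization argument we use for Corollary \ref{mixed}. Vu \cite{Vu} treated relative products of all degrees, and Li-Su \cite{LS} extended his theorem to Hermitian metrics satisfying a closedness condition. On a general compact complex manifold, \cite[Prop.~4.2]{Vu} compares currents of the same singularity type, assuming that their mixed non-pluripolar products are well defined. Condition (b) concerns only one current and imposes nothing in the top three degrees.

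The closest earlier result is \cite[Thm.~B]{BGL}, which also allows non-closed $\theta$ at the cost of an error term. In its non-pluripolar form, a conjecture of Boucksom \cite{Bou} predicts that a closed positive current of positive Monge-Amp\`ere mass exists only if $X$ is bimeromorphic to a K\"ahler manifold. This is proved in \cite{BGL} under the bounded mass property, and it would imply (\ref{mono}) in full generality. Theorem \ref{main} establishes this consequence in cases (a) and (b). It does not prove the conjecture.

Comparison principles with a torsion error go back to Dinew-Ko{\l}odziej \cite{DK} and Ko{\l}odziej-Nguyen \cite{KN}. The use of envelopes to control Hermitian Monge-Amp\`ere volumes comes from Guedj-Lu \cite{GL}. The Cauchy-Schwarz step in Lemma \ref{growth} is adapted from the proof that non-pluripolar products are closed \cite[Thm.~1.8]{BEGZ}.

\section{Preliminaries}

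Let $\gamma_i$ be smooth real $(1,1)$-forms, not necessarily closed, and let $u_i$ be bounded quasi-psh functions. The product $\bigwedge_i(\gamma_i+dd^cu_i)$ is defined by expanding it into Bedford-Taylor products. We use the following standard facts \cite{BT82,BT87,DK}; see also \cite[\S2.1]{BGL}.

The product is multilinear, does not charge pluripolar sets, and is positive when all its factors are. It is local in the plurifine topology, in which the sets $\{u>v\}$ with $u,v$ quasi-psh are open. If $A\omega$-psh functions $u_i^k$ decrease to bounded functions $u_i$, with $A$ fixed, then
\begin{equation}\label{BT}
g(u_0^k)\bigwedge_{i\geq1}(\gamma_i+dd^cu_i^k)\longrightarrow g(u_0)\bigwedge_{i\geq1}(\gamma_i+dd^cu_i)
\end{equation}
weakly, for every smooth function $g$ on $\mathbb R$.

For unbounded potentials, the non-pluripolar product $\langle\,\cdot\,\rangle$ agrees on $\bigcap_i\{u_i>-k\}$ with the product formed from the functions $\max(u_i,-k)$, and it has no mass where some $u_i=-\infty$. In particular its mass on each set $\bigcap_i\{u_i>-k\}$ is finite.

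We need Demailly's regularization theorem \cite{Dem}, \cite[Thm.~3.2]{DP}.

\begin{theorem}\label{reg}
Let $\gamma$ be a smooth real $(1,1)$-form and let $u$ be $\gamma$-psh. There are $(\gamma+\epsilon_k\omega)$-psh functions $u_k$ decreasing to $u$, with $\epsilon_k\to0$, such that $e^{u_k}$ is continuous and $u_k$ is smooth on $\{u_k>-\infty\}$.
\end{theorem}

If $u$ is bounded, the $u_k$ are smooth. If $u\leq-1$, then $u_k\leq0$ for large $k$ by Dini's lemma. Together with (\ref{BT}), the theorem extends Stokes' formula
\begin{equation}\label{stokes}
\int_Xdd^c(u-v)\wedge\Omega=\int_X(u-v)\,dd^c\Omega
\end{equation}
to bounded quasi-psh $u,v$ and to products $\Omega$ of $n-1$ factors $\gamma_i+dd^cu_i$ with $u_i$ bounded. Here $dd^c\Omega$ is the measure obtained from the Leibniz rule, with the derivatives falling only on the $\gamma_i$.

The next statement is contained in \cite[Lemma 1.2, Thm.~2.3]{GL}. It holds on every compact complex manifold.

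\begin{theorem}\label{env}
Let $\gamma$ be a smooth real $(1,1)$-form such that $\gamma+dd^ch>0$ for some smooth function $h$.
\begin{itemize}
\item[(i)] If $u\leq v$ are bounded and $\gamma$-psh, then $(\gamma+dd^cu)^n\leq(\gamma+dd^cv)^n$ on $\{u=v\}$.
\item[(ii)] Let $f$ be the minimum of two bounded quasi-psh functions, and let $P_\gamma(f)$ be the largest $\gamma$-psh function below $f$. Then $P_\gamma(f)$ is bounded, and $(\gamma+dd^cP_\gamma(f))^n$ is carried by $\{P_\gamma(f)=f\}$.
\end{itemize}
\end{theorem}

The following notion covers both cases of Theorem \ref{main}.

\begin{definition}
Let $\pi:X\to B$ be a K\"ahler morphism and put $\beta=\pi^*\omega_B$. A $\theta$-psh function $\rho$ is \emph{$\pi$-finite} if
$$\int_X\beta^3\wedge\langle(\theta+dd^c\rho)^j\rangle\wedge\omega^{n-3-j}<\infty\qquad\text{for }0\leq j\leq n-3.$$
\end{definition}

This does not depend on the Hermitian forms $\omega$ and $\omega_B$, and it is an empty condition when $n=2$.

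\begin{lemma}\label{examples}
If $\dim B\leq4$, every $\theta$-psh function is $\pi$-finite. If $\theta+dd^c\rho$ satisfies the condition in (b), then $\rho$ is $\mathrm{id}_X$-finite.
\end{lemma}

\begin{proof}
Assume $n\geq3$ and put $w_k=\max(\rho,-k)$.

Let $\dim B\leq4$. We may choose $\omega_B$ with $dd^c\omega_B^3=0$. This is trivial if $\dim B\leq3$, and it is Gauduchon's theorem \cite{Gau} if $\dim B=4$. After rescaling $\omega_B$ and $\kappa$ we can take $\omega=\kappa+\beta$, with $\omega>0$ and $\omega\geq\theta$. Since $d\beta^4=0$ and $\beta^5=0$, all the forms $\beta^3\wedge\omega^l$ are $dd^c$-closed. Hence
$$\int_X\beta^3\wedge(\omega+dd^cw_k)^j\wedge\omega^{n-3-j}=\int_X\beta^3\wedge\omega^{n-3}.$$
Restricting to $\{\rho>-k\}$ and letting $k\to\infty$ proves the first claim.

For the second claim only $j=1$ needs checking. Taking $\omega\geq\theta$, it follows from the identity
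$$\int_X(\omega+dd^cw_k)\wedge\omega^{n-1}=\int_X\omega^n+\int_Xw_k\,dd^c\omega^{n-1},$$
whose right side is bounded because $\rho$ is integrable.
\end{proof}

\section{A truncated comparison principle}\label{construction}

Fix a K\"ahler morphism $\pi$ and a $\pi$-finite $\theta$-psh function $\rho\leq-1$. From now on we take
$$\omega=\kappa+\beta,\qquad -\omega\leq\theta\leq\omega,$$
so that $d\omega=d\beta$. Let $\mathcal B$ be the set of bounded $3\omega$-psh functions. For $u\in\mathcal B$ write
$$\omega_u:=4\omega+dd^cu\geq\omega,\qquad m(u):=\int_X\beta^2\wedge\omega_u^{n-2}.$$

Let $M\geq1$ and $0<\epsilon\leq1$, and put $\rho_M:=\max(\rho,-M)$. By Theorem \ref{reg} and (\ref{BT}) we can choose a $(\theta+\epsilon\omega)$-psh regularization $\rho'$ of $\rho$ with $\rho\leq\rho'\leq0$ and
\begin{equation}\label{choice}
m(\max(\rho',-M))\leq m(\rho_M)+1.
\end{equation}
Take a smooth convex function $h$ on $\mathbb R$ which is the identity on $[-M,\infty)$ and is constant on $(-\infty,-M-1]$. Define
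$$r:=h(\rho'),\qquad\chi:=1-h'(\rho'),\qquad\gamma_s:=\theta+(s+\chi)\omega\quad(0\leq s\leq1).$$
The functions $r$ and $\chi$ are smooth on $X$, and
$$\max(\rho,-M-1)\leq r\leq0,\qquad|r-\max(\rho',-M)|\leq1,\qquad0\leq\chi\leq1.$$
We have $\theta\leq\gamma_s\leq3\omega$ on $X$, and $\gamma_s=\theta+s\omega$ on the open set $\{r>-M\}$. By the convexity of $h$,
\begin{equation}\label{rpsh}
\theta+dd^cr\geq-(\epsilon+\chi)\omega,
\end{equation}
so $r$ is $\gamma_\epsilon$-psh. In particular Theorem \ref{env} applies to $\gamma_s$ whenever $s>\epsilon$.

The proof of Theorem \ref{main} rests on the following estimate.

\begin{proposition}\label{key}
For each $A>0$ there is a function $e_A(M)\geq0$, independent of $\epsilon$ and $s$, with $e_A(M)/M\to0$ as $M\to\infty$, such that the following holds. If $u,v$ are $\gamma_s$-psh, $|u-r|\leq A$, $|v-r|\leq A$ and $\{u<v\}\subseteq\{r>-M\}$, then
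$$\int_{\{u<v\}}(\gamma_s+dd^cv)^n\leq\int_{\{u<v\}}(\gamma_s+dd^cu)^n+s\,e_A(M).$$
\end{proposition}

We first bound the masses that enter the error term. Constants denoted by $C$ or $C_A$ do not depend on $M$, $\epsilon$ or $s$.

\begin{lemma}\label{growth}
\begin{itemize}
\item[(i)] Let $2\leq q\leq n$. If $w,u_1,\dots,u_{n-q}\in\mathcal B$ and $|u_i-w|\leq A$ for all $i$, then
$$\int_X\beta^q\wedge\omega_{u_1}\wedge\dots\wedge\omega_{u_{n-q}}\leq C_A\int_X\beta^q\wedge\omega_w^{n-q}.$$
\item[(ii)] $m(\rho_M)/M\to0$ as $M\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
A smooth $(p,p)$-form $\eta$ on $B$ is locally a combination, with bounded coefficients, of products of $p$ semipositive $(1,1)$-forms that are at most $\omega_B$. Therefore
\begin{equation}\label{base}
|\pi^*\eta\wedge S|\leq C_\eta\,\beta^p\wedge S
\end{equation}
for every product $S$ of $n-p$ positive $(1,1)$-currents with bounded potentials. We claim that, for $2\leq q<n$ and $v_i\in\mathcal B$,
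\begin{equation}\label{leibniz}
\big|dd^c(\beta^q\wedge\omega_{v_1}\wedge\dots\wedge\omega_{v_{n-q-1}})\big|\leq C\beta^{q+1}\wedge\omega_{v_1}\wedge\dots\wedge\omega_{v_{n-q-1}}.
\end{equation}
Indeed, $d\omega_{v_i}=4d\beta$. So each term of the Leibniz expansion is the product of the $\omega_{v_i}$ with $l\leq2$ of them omitted, times the pullback of a fixed $(q+1+l,q+1+l)$-form on $B$. Apply (\ref{base}), and restore the omitted factors using $\beta\leq C\omega\leq C\omega_{v_i}$.

We prove (i) by descending induction on $q$, the case $q=n$ being trivial. Replace the $u_i$ by $w$ one at a time. By (\ref{stokes}), (\ref{leibniz}) and the case $q+1$, each replacement changes the integral by at most
$$C_A\int_X\beta^{q+1}\wedge\omega_w^{n-q-1}\leq C_A'\int_X\beta^q\wedge\omega_w^{n-q}.$$
This proves (i).

For (ii) we may assume $n\geq3$, since $m$ is constant when $n=2$. Because $\rho$ is $\pi$-finite, the measure
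$$\nu:=\beta^3\wedge\langle(4\omega+dd^c\rho)^{n-3}\rangle$$
is finite. Put $w=\rho_M$ and $x=1+w/M$. Then $0\leq x\leq1$, and $x\to1$ $\nu$-almost everywhere as $M\to\infty$. On $\{x>0\}=\{\rho>-M\}$ we have $\beta^3\wedge\omega_w^{n-3}=\nu$.

For $0\leq i\leq n-3$ let $\Omega_i=\beta^2\wedge(4\omega)^{n-3-i}\wedge\omega_w^i$. Telescoping and (\ref{stokes}) give
\begin{equation}\label{tele}
m(w)-m(0)=M\sum_i\int_Xx\,dd^c\Omega_i.
\end{equation}
By (\ref{leibniz}), $|dd^c\Omega_i|\leq C\beta^3\wedge\omega_w^{n-3}$, so $|dd^c\Omega_i|\leq C\nu$ on $\{x>0\}$. This already shows that $m(w)\leq CM$. It remains to see that each integral in (\ref{tele}) tends to zero.

Let $g(y)=3y^2-2y^3$. Both $y-g(y)$ and $g'(y)$ vanish at $0$ and at $1$, so dominated convergence gives
\begin{equation}\label{dom}
\int_X(x-g(x))\,dd^c\Omega_i\to0,\qquad\int_Xg'(x)^2\beta^3\wedge\omega_w^{n-3}\to0.
\end{equation}
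We claim that
\begin{equation}\label{CS}
\Big|\int_Xg(x)\,dd^c\Omega_i\Big|^2\leq C\Big(\int_Xx^2\beta^3\wedge\omega_w^{n-3}+\frac{m(w)}M\Big)\int_Xg'(x)^2\beta^3\wedge\omega_w^{n-3}.
\end{equation}
The first factor on the right is bounded, so (\ref{tele}), (\ref{dom}) and (\ref{CS}) prove (ii).

By Theorem \ref{reg} and (\ref{BT}), it suffices to prove (\ref{CS}) when $w$ is a smooth $2\omega$-psh function with values in $[-M,0]$. In that case $d^c\Omega_i$ is a sum of terms $\beta\wedge d^c\beta\wedge S$, where $S$ is a constant multiple of a product of $n-3$ semipositive $(1,1)$-forms, each at most $C\omega_w$. Locally on $B$, the form $d^c\omega_B$ is a sum of products of a smooth $1$-form and a semipositive $(1,1)$-form. Stokes' theorem and the Cauchy-Schwarz inequality therefore give
\begin{align*}
\Big|\int_Xg(x)\,dd^c\Omega_i\Big|^2&=\Big|\int_Xg'(x)\,dx\wedge d^c\Omega_i\Big|^2\\
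&\leq C\int_Xdx\wedge d^cx\wedge\Omega_{n-3}\int_Xg'(x)^2\beta^3\wedge\omega_w^{n-3}.
\end{align*}
Finally,
$$dx\wedge d^cx=\tfrac12dd^c(x^2)-x\,dd^cx\leq\tfrac12dd^c(x^2)+\tfrac2M\omega_w,$$
and hence
$$\int_Xdx\wedge d^cx\wedge\Omega_{n-3}\leq\frac12\int_Xx^2\,dd^c\Omega_{n-3}+\frac{2m(w)}M.$$
With (\ref{leibniz}) this yields (\ref{CS}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $a>0$ let $w=\max(u,v-a)$, and write $U=\gamma_s+dd^cu$ and $W=\gamma_s+dd^cw$. By (\ref{stokes}),
$$\int_XW^n-\int_XU^n=\int_X(w-u)\,dd^c\sum_{k=0}^{n-1}W^k\wedge U^{n-1-k}.$$
Here $0\leq w-u\leq2A$, and $w-u$ vanishes outside the open set $\{r>-M\}$, on which $d\gamma_s=s\,d\beta$. On that set each term of the Leibniz expansion is a constant multiple of
$$s\,dd^c\beta\wedge S_{n-2}\qquad\text{or}\qquad s^2\,d\beta\wedge d^c\beta\wedge S_{n-3},$$
where $S_l$ is a product of $l$ factors equal to $U$ or $W$. Since $0\leq U\leq\omega_u$ and $0\leq W\leq\omega_w$, (\ref{base}) shows that these terms are bounded in absolute value by $Cs\,\beta^2\wedge(\omega_u+\omega_w)^{n-2}$.

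The functions $u$ and $w$ lie in $\mathcal B$, and they differ by at most $A+1$ from $\max(\rho',-M)\in\mathcal B$. Lemma \ref{growth}(i) and (\ref{choice}) thus give
$$\int_XW^n\leq\int_XU^n+s\,e_A(M),\qquad e_A(M):=C_A(m(\rho_M)+1).$$
By Lemma \ref{growth}(ii), $e_A(M)/M\to0$.

By plurifine locality, $W^n=U^n$ on $\{u>v-a\}$ and $W^n=(\gamma_s+dd^cv)^n$ on $\{u<v-a\}$. Consequently
$$\int_{\{u<v-a\}}(\gamma_s+dd^cv)^n\leq\int_{\{u\leq v-a\}}U^n+s\,e_A(M).$$
Let $a\to0$.
\end{proof}

\section{Proofs of main results}

By Lemma \ref{examples}, Theorem \ref{main} follows from the next statement, applied with $\rho=\phi$ or $\rho=\psi$.

\begin{theorem}\label{general}
Let $\pi:X\to B$ be a K\"ahler morphism. Let $\phi,\psi,\rho$ be $\theta$-psh, with $\phi$ and $\rho$ both less singular than $\psi$. If $\rho$ is $\pi$-finite, then $MA_\theta(\psi)$ has finite mass and (\ref{mono}) holds.
\end{theorem}

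\begin{proof}
After adding constants we have $\psi\leq\phi\leq0$ and $\psi\leq\rho\leq-1$. Fix $K\geq1$ and $0<\delta\leq1/2$, and set $L=K/\delta$. Let $M\geq4L$, put $t=2L/M$, and let $0<\epsilon\leq t$. Take $r$ and $\gamma_s$ from Section \ref{construction}. We will apply Proposition \ref{key} with $A=4L$ and $s\leq2t$, so its error is at most
$$E(M):=2t\,e_{4L}(M).$$
For fixed $K$ and $\delta$, this tends to zero as $M\to\infty$.

\smallskip
\emph{Step 1: the envelope.} Define
$$u:=P_{\gamma_{2t}}(\min(0,r+4L)),\qquad R:=\gamma_{2t}+dd^cu.$$
By (\ref{rpsh}) and $\theta\geq-\omega$, the function $(1-t)r$ is $\gamma_{2t}$-psh. It lies below $\min(0,r+4L)$, because $t|r|\leq t(M+1)\leq4L$. Hence
$$r\leq r+t|r|\leq u\leq r+4L,$$
and by the choice of $t$,
$$D:=\{u<r+2L\}\subseteq\{r>-M\}.$$
By Theorem \ref{env}(ii), the restriction of $R^n$ to $D$ is carried by $\{u=0\}$. On that set $R^n\leq\omega_u^n\leq(4\omega)^n$, by Theorem \ref{env}(i). Thus
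$$\int_DR^n\leq C_0:=\int_X(4\omega)^n.$$
Proposition \ref{key} now shows that
\begin{equation}\label{bound}
\int_{\{u<v\}}(\gamma_{2t}+dd^cv)^n\leq C_0+E(M)
\end{equation}
for every $\gamma_{2t}$-psh function $v$ with $|v-r|\leq4L$ and $\{u<v\}\subseteq D$.

\smallskip
\emph{Step 2: truncation and finiteness.} Put
$$\hat\psi:=\max(\psi,r-L),\qquad\phi':=\max(\phi,r-L),\qquad\hat\phi:=P_{\gamma_{2\epsilon}}(\min(\phi',r+L)),$$
and let $S:=\gamma_{2\epsilon}+dd^c\hat\phi$. The functions $\hat\psi$ and $\phi'$ are $\gamma_\epsilon$-psh, and $\psi\leq\rho\leq r$. It follows that
$$r-L\leq\hat\psi\leq r\leq u\leq0,\qquad\hat\psi\leq\hat\phi\leq\min(0,r+L).$$
On $\{\psi>-K\}$ we have $\hat\psi=\psi$. Since $\gamma_s\geq\theta$, plurifine locality gives
\begin{equation}\label{lower}
MA_\theta(\psi)\leq(\gamma_s+dd^c\hat\psi)^n\quad\text{on }\{\psi>-K\},\qquad\text{for }s\geq\epsilon.
\end{equation}

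Apply (\ref{bound}) to $v=\hat\psi+L$. The set $\{u<v\}$ is contained in $D$ and contains $\{\psi>-K\}$, so $\int_{\{\psi>-K\}}MA_\theta(\psi)\leq C_0+E(M)$. Letting $M\to\infty$ and then $K\to\infty$ shows that $\int_XMA_\theta(\psi)\leq C_0$.

Next apply (\ref{bound}) to $v=(u+\hat\phi+L)/2$. We have $\gamma_{2t}+dd^cv\geq(R+S)/2$ and $\{u<v\}=\{u<\hat\phi+L\}\subseteq D$. Therefore
\begin{equation}\label{mixedbound}
\int_{\{u<\hat\phi+L\}}(R+S)^n\leq2^n(C_0+E(M)).
\end{equation}
The point of this bound is that $C_0$ does not depend on $L$.

\smallskip
\emph{Step 3: comparison.} Let $s=2(1-\delta)\epsilon+2\delta t$, so that $\epsilon\leq s\leq2t$, and put
$$\phi_\delta:=(1-\delta)\hat\phi+\delta u,\qquad G:=\{\phi_\delta<\hat\psi+K\}.$$
Then $\gamma_s+dd^c\phi_\delta=(1-\delta)S+\delta R$. Since $\phi_\delta\leq0$, the set $G$ contains $\{\psi>-K\}$. On $G$,
$$(1-\delta)(\hat\phi-\hat\psi)+\delta(u-\hat\psi)<\delta L,$$
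and both terms on the left are nonnegative. As $\delta\leq1/2$, this gives
\begin{equation}\label{onG}
u<\hat\psi+L\quad\text{and}\quad\hat\phi<\hat\psi+L\leq r+L\qquad\text{on }G.
\end{equation}
In particular $G\subseteq\{u<\hat\phi+L\}\subseteq D$, so Proposition \ref{key} applies to $\phi_\delta$ and $\hat\psi+K$. Expanding the power shows that
$$((1-\delta)S+\delta R)^n\leq S^n+\delta(R+S)^n.$$
Using (\ref{lower}) and (\ref{mixedbound}), we obtain
\begin{equation}\label{almost}
\int_{\{\psi>-K\}}MA_\theta(\psi)\leq\int_GS^n+2^n\delta(C_0+E(M))+E(M).
\end{equation}

\smallskip
\emph{Step 4: passing to the limit.} By (\ref{onG}) and Theorem \ref{env}(ii), the restriction of $S^n$ to $G$ is carried by $\{\hat\phi=\phi'\}$. Theorem \ref{env}(i) then gives $S^n\leq(\gamma_{2\epsilon}+dd^c\phi')^n$ on $G$.

Also by (\ref{onG}), on $G$ we have $\hat\psi>u-L\geq r-L$, and hence $\phi\geq\psi>r-L$. So $G$ is contained in the plurifine open set $\{\phi>r-L\}\cap\{r>-M\}$. On that set $\phi'=\phi$, $\gamma_{2\epsilon}=\theta+2\epsilon\omega$ and $\phi>-M-L$. It follows that
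$$\int_GS^n\leq\sum_{j=0}^n\binom nj(2\epsilon)^{n-j}\int_{\{\phi>-M-L\}}\langle(\theta+dd^c\phi)^j\rangle\wedge\omega^{n-j}.$$
The integrals on the right are finite and independent of $\epsilon$. Letting first $\epsilon\to0$ and then $M\to\infty$ in (\ref{almost}) gives
$$\int_{\{\psi>-K\}}MA_\theta(\psi)\leq\int_XMA_\theta(\phi)+2^nC_0\delta.$$
Finally let $\delta\to0$ and $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mixed}]
We argue as in \cite{DDL}. Suppose first that $\phi_i=\psi_i+O(1)$ for each $i$. For $s\in(0,\infty)^n$, Theorem \ref{main} applied in both directions gives
$$\int_X\Big\langle\Big(\sum_is_i(\theta_i+dd^c\psi_i)\Big)^n\Big\rangle=\int_X\Big\langle\Big(\sum_is_i(\theta_i+dd^c\phi_i)\Big)^n\Big\rangle<\infty.$$
Both sides are polynomials in $s$. Comparing the coefficients of $s_1\cdots s_n$ shows that the two mixed masses are finite and equal.

In general, normalize $\phi_i\leq0$. By the first case, the functions $\max(\psi_i,\phi_i-k)$ have the same mixed mass as the $\phi_i$. They agree with the $\psi_i$ on $\bigcap_i\{\psi_i>-k\}$. Use plurifine locality and let $k\to\infty$.
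\end{proof}

The last two proofs use the arguments of \cite[Cor.~2.3, Cor.~2.5]{BEGZ}, as in \cite{WN}.

\begin{proof}[Proof of Corollary \ref{comp}]
For $a>0$ put $w=\max(\phi,\psi-a)$, so that $w=\phi+O(1)$. By Theorem \ref{main}, $MA_\theta(w)$ and $MA_\theta(\phi)$ have the same finite mass. These measures agree on $\{\phi>\psi-a\}$, and $MA_\theta(w)=MA_\theta(\psi)$ on $\{\phi<\psi-a\}$. Hence
$$\int_{\{\phi<\psi-a\}}MA_\theta(\psi)\leq\int_{\{\phi\leq\psi-a\}}MA_\theta(w)=\int_{\{\phi\leq\psi-a\}}MA_\theta(\phi).$$
Let $a\to0$.
\end{proof}

We end with a domination principle.

\begin{corollary}
Let $\phi,\psi,\sigma$ be $\theta$-psh, with $\phi$ less singular than $\psi$ and $\sigma$. Assume (a), or that $\theta+dd^c\phi$ satisfies the condition in (b). If $MA_\theta(\phi)$ has no mass on $\{\phi<\psi\}$, then neither does $MA_\theta(\sigma)$.
\end{corollary}

\begin{proof}
Subtract a constant from $\sigma$ so that $\sigma\leq\phi$, and set $\psi_k=(1-1/k)\psi+\sigma/k$ for $k\geq2$. Then $\{\phi<\psi_k\}\subseteq\{\phi<\psi\}$, so Corollary \ref{comp} gives
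$$k^{-n}\int_{\{\phi<\psi_k\}}MA_\theta(\sigma)\leq\int_{\{\phi<\psi_k\}}MA_\theta(\psi_k)\leq\int_{\{\phi<\psi_k\}}MA_\theta(\phi)=0.$$
The sets $\{\phi<\psi_k\}$ cover $\{\phi<\psi\}$ up to the pluripolar set $\{\sigma=-\infty\}$.
\end{proof}

\end{document}
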